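\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathcal P}
\renewcommand{\S}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\C}{\mathcal C}
\newcommand{\B}{\mathcal B}
\newcommand{\V}{\mathcal V}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newenvironment{demo}{\noindent{\bf Proof:}}{\hfill$\square$\medskip}

\title{On the finite blocking property: a proof by two twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Monteil and Gutkin determined which regular polygons and
which Veech surfaces have the finite blocking property. We give a short
common proof of both classifications. A Dehn twist and the pigeonhole
principle show that, between points of rational height, the blocking
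points of irrational height can be thrown away. After doing this in two
directions, it is enough to look at a single segment. The proof uses
no Diophantine approximation, no finiteness theorem for periodic points
and no orbit closures.
\end{abstract}

\section*{Introduction}

Light is emitted at a point $O$ of a polygonal room with mirror walls,
and we want to keep it from reaching a point $A$. If finitely many point
obstacles, placed away from $O$ and $A$, can do this for every choice of
$(O,A)$, the room has the {\em finite blocking property}. The same
definition applies to geodesics on a translation surface. Our purpose is
to give a simpler proof of the two main theorems of Monteil's paper
\cite{Mo}.

\medskip\noindent
{\bf Theorem \ref{th-regular}.} {\em Let $n\geq 3$. For the regular
$n$-gon, and also for the right triangle with an angle $\pi/n$, the
finite blocking property holds exactly when $n$ is $3$, $4$ or $6$.}

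\medskip\noindent
{\bf Theorem \ref{th-Veech}.} {\em Among Veech surfaces, those with the
finite blocking property are exactly the coverings of a torus that are
unbranched outside one point.}

\medskip
Monteil works in two adjacent cylinders with incommensurable
circumferences. He builds a sequence of geodesics by Diophantine
approximation. He then shows, through linear independence over $\Q$ and
a passage to the limit, that no obstacle stops infinitely many of them.
For regular polygons he finds the cylinders by cutting and pasting,
according to the parity of $n$. Gutkin obtained the two classifications
independently \cite{Gu1} (see also \cite{Gu2}); in his survey \cite{Gu3}
he remarks that the statement about regular polygons is elementary but
its proof is not. Later, Leli\`evre, Monteil and Weiss \cite{LMW} showed
that every translation surface with the property covers a torus. Their
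proof rests on the theorems of Eskin, Mirzakhani and Mohammadi on orbit
closures.

Here we simplify the blocking set instead of constructing geodesics
that avoid it. Lemma \ref{lem-discard} removes the points of irrational
height. Applied twice, it puts a point with rational coordinates on one
well-chosen segment, and the equation of this segment gives the
commensurability we need (Lemma \ref{lem-heights}).

The closest ideas come from the study of periodic points. The link
between finite orbits and rational heights is used by Gutkin, Hubert and
Schmidt \cite{GHS} and by Apisa \cite{Ap}. Apisa and Wright
\cite[Theorem 3.15]{AW} prove, in the setting of orbit closures, that a
minimal blocking set for two periodic points consists of periodic
points; Lemma \ref{lem-discard} is an elementary analogue for one twist.
The computation that ends Lemma \ref{lem-heights} is the one by which
Apisa, Saavedra and Zhang \cite{ASZ} exclude periodic points from a
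segment, on their way to finding all finitely blocked pairs on the
regular $n$-gon surfaces. Our contribution is the observation that the
one-twist statement suffices, so that periodic points need not be
counted or classified.

Section \ref{background} collects standard material, with proofs, and
section \ref{lemmas} contains the two lemmas. Theorem \ref{th-regular} is
proved in section \ref{regular}, without appeal to Veech's theorem.
Theorem \ref{th-Veech} is proved in section \ref{veech}; as in
\cite{Mo}, we quote Veech's theorem there to obtain cylinder
decompositions.

\section{Definitions and first results}\label{background}

\subsection{Trajectories and blocking sets}

A translation surface $\S$ is compact and connected, and has a finite
set $\Sigma$ of singularities, some of which may be removable (see
\cite{MT}). A {\em trajectory} is a geodesic on $\S$, or a billiard path
in a polygon, of finite positive length. Its {\em interior} is the set
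of points visited at times other than the first and the last. We ask
that the interior contain no singularity and no vertex, and we allow a
billiard path to run along a side. Other conventions lead to the same
property, since finitely many points can always be added to the
obstacles.

A finite set $\B$ {\em blocks} $(O,A)$ if it meets the interior of every
trajectory from $O$ to $A$. We allow $\B$ to contain $O$ or $A$. This
changes nothing: a trajectory from $O$ to $A$ contains another one whose
interior avoids both points, so $\B\setminus\{O,A\}$ blocks $(O,A)$
whenever $\B$ does.

\subsection{Torus coverings}

A {\em torus covering} is a surface $\S$ with a branched covering
$p:\S\to\R^2/\Lambda$, for some lattice $\Lambda$, which is a local
translation outside $\Sigma$. The following midpoint argument is
classical; \cite{Mo} traces the case of the square to an olympiad
problem of Fomin.

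\begin{prop}\label{prop-torus}
Torus coverings have the finite blocking property.
\end{prop}

\begin{demo}
The midpoint $M$ of a geodesic from $O$ to $A$ satisfies
$2p(M)=p(O)+p(A)$. This leaves four possibilities for $p(M)$, hence
finitely many for $M$.
\end{demo}

\subsection{Regular polygons and their surfaces}

Let $\P_n$ be the polygon with vertices $v_j=e^{2\pi ij/n}$. Its axes of
symmetry cut it into $2n$ copies of the right triangle $\T_n$ with an
angle $\pi/n$. Whatever the parity of $n$, take $\P_n$ and a separate
copy of $-\P_n$, and glue each side $e$ of the first to the side $-e$ of
the second by translation. We obtain a translation surface $\S_n$, whose
singularities are the vertices.

\begin{prop}\label{prop-folding}
If one of $\P_n$, $\T_n$, $\S_n$ has the finite blocking property, all
three have it.
\end{prop}

\begin{demo}
Let $X$ be $\P_n$ or $\S_n$. It is tiled by copies of $\T_n$, and
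adjacent tiles are mirror images in their common side. (This holds
across $e$ too, because the mirror image of $\P_n$ in $e$ is a translate
of $-\P_n$.) Folding the tiles onto $\T_n$ gives a finite-to-one
surjection $f:X\to\T_n$. Let $E$ be the preimage of the three vertices.
A trajectory of $X$ whose interior avoids $E$ folds to a trajectory of
$\T_n$, and a trajectory of $\T_n$ unfolds to one of $X$ from any
preimage of its starting point.

Thus, if $\B$ blocks $(f(O),f(A))$, then $f^{-1}(\B)\cup E$ blocks
$(O,A)$. Conversely, if $\B_A$ blocks $(O,A)$ for each $A\in f^{-1}(A')$,
then $\bigcup_A f(\B_A)$ blocks $(f(O),A')$.
\end{demo}

\subsection{Parabolic directions and twists}

A direction on $\S$ is {\em parabolic} if finitely many saddle
connections in that direction cut $\S$ into open cylinders
$\C_i\simeq\R/c_i\Z\times\left]0,h_i\right[$, free of singularities,
whose moduli $h_i/c_i$ are commensurable. We call $c_i$ the
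circumference and $h_i$ the height of $\C_i$. A point is {\em rational}
for this direction if it lies on the boundary of a cylinder, or if it is
a point $(x,y)$ of some $\C_i$ with $y/h_i\in\Q$. A linear change of
coordinates preserves geodesics, parabolicity, rationality and the
ratios $h_i/h_j$, so we may take the direction to be horizontal.

Choose $\lambda>0$ such that every $m_i=\lambda h_i/c_i$ is an integer.
The maps $(x,y)\mapsto(x+\lambda y,y)$ of the cylinders extend by the
identity on their boundaries to a homeomorphism $\tau$ of $\S$, the
usual {\em twist}. It fixes $\Sigma$ and is affine elsewhere, so it sends
geodesics to geodesics. It rotates the circle at height $y$ in $\C_i$ by
$m_iy/h_i$ turns. Therefore {\em the rational points are exactly the
periodic points of $\tau$}.

\section{Two lemmas}\label{lemmas}

\begin{lem}\label{lem-discard}
Fix a parabolic direction, and let $O$ and $A$ be rational points that
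are joined by no geodesic in that direction. If $\B$ blocks $(O,A)$,
then so does the set $\B'$ of rational points of $\B$.
\end{lem}

\begin{demo}
Replace $\tau$ by a power that fixes $O$, $A$ and every point of $\B'$.
Let $\gamma$ be a geodesic from $O$ to $A$. All the $\tau^k(\gamma)$,
$k\geq0$, go from $O$ to $A$, so some $B\in\B$ is interior to infinitely
many of them. In other words, $\tau^{-k}(B)$ is interior to $\gamma$ for
infinitely many $k$. If $B$ were not rational, these points would be
distinct and would lie on one closed geodesic transverse to $\gamma$,
which $\gamma$ crosses only finitely often. So $B\in\B'$, and
$B=\tau^{-k}(B)$ is interior to $\gamma$.
\end{demo}

\begin{lem}\label{lem-heights}
Suppose that $\S$ has the finite blocking property and two non-parallel
parabolic directions. Then, in each of these directions, the heights of
the cylinders are commensurable.
\end{lem}

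\begin{demo}
Take the directions to be horizontal and vertical. By symmetry, and since
$\S\setminus\Sigma$ is connected, it suffices to compare two distinct
horizontal cylinders $\C_1$ and $\C_2$ that lie below and above a common
saddle connection. This saddle connection crosses some vertical cylinder
$\V$. Unroll $\V$ into a strip $\left]0,w\right[\times\R$ in which the
crossing takes place along $y=0$. The part $-h_1<y<0$ of the strip lies
in $\C_1$, and the part $0<y<h_2$ lies in $\C_2$ (see Figure
\ref{fig}). Set
$$O=\Bigl(\frac w3,-\frac{h_1}2\Bigr),\qquad
  A=\Bigl(\frac{2w}3,\frac{h_2}2\Bigr).$$

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}
\draw[thick] (0,-1.8)--(0,2.4) (3.6,-1.8)--(3.6,2.4);
\draw[dashed] (-1.2,-1.4)--(4.8,-1.4) (-1.2,0)--(4.8,0) (-1.2,2)--(4.8,2);
\draw (1.2,-0.7)--(2.4,1);
\fill (1.2,-0.7) circle (1.6pt) node[left] {$O$};
\fill (2.4,1) circle (1.6pt) node[right] {$A$};
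\node at (-0.7,-0.7) {$\C_1$};
\node at (-0.7,1) {$\C_2$};
\node at (1.8,2.35) {$\V$};
\draw[<->] (4.3,-1.4)--(4.3,0) node[midway,right] {$h_1$};
\draw[<->] (4.3,0)--(4.3,2) node[midway,right] {$h_2$};
\draw[<->] (0,-1.7)--(3.6,-1.7) node[midway,below] {$w$};
\end{tikzpicture}
\caption{\label{fig}The segment $[O,A]$ stays in one vertical cylinder
and meets two horizontal ones.}
\end{center}
\end{figure}

These two points are rational for both directions. They lie on different
closed horizontal geodesics and on different closed vertical ones, so
Lemma \ref{lem-discard} applies in each direction in turn. Hence $(O,A)$
is blocked by points that are rational for both. In particular, the
segment $[O,A]$ contains such a point:
$$(x,y)=\Bigl(\frac{(1+t)\,w}{3},\ \frac{t\,h_2-(1-t)\,h_1}{2}\Bigr),
\qquad 0<t<1.$$
From $x\in\Q w$ we get $t\in\Q$. Then $y\in\Q h_1\cup\Q h_2$ gives
$h_1/h_2\in\Q$, because neither $t$ nor $1-t$ is zero.
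\end{demo}

\section{Finite blocking property in the regular polygons}\label{regular}

\begin{thm}\label{th-regular}
Let $n\geq 3$. For the regular $n$-gon, and also for the right triangle
with an angle $\pi/n$, the finite blocking property holds exactly when
$n$ is $3$, $4$ or $6$.
\end{thm}

\begin{demo}
By Proposition \ref{prop-folding} we may work on $\S_n$.

If $n\in\{3,4,6\}$, the differences $v_j-v_0$ generate a lattice
$\Lambda$. Map $\P_n$ to $\R^2/\Lambda$ by $z\mapsto z-v_0$, and $-\P_n$
by $z\mapsto z+v_0$. These maps agree under the gluings
$z\mapsto z-v_j-v_{j+1}$. So $\S_n$ is a torus covering, and Proposition
\ref{prop-torus} applies.

For the converse we recall Veech's cylinders \cite{Ve}. Put
$\theta=\pi/n$. For $0\leq j<\lfloor n/2\rfloor$, let $Q_j$ be the part
of $\P_n$ between the vertical lines through $v_j$ and $v_{j+1}$. It is a
trapezoid, possibly a triangle, whose top and bottom are sides of
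$\P_n$. Gluing $-Q_j$ to its top gives a parallelogram, and the other
gluing closes this into a vertical cylinder with
\begin{align*}
c_j&=2\sin(2j\theta)+2\sin((2j+2)\theta)=4\sin((2j+1)\theta)\cos\theta,\\
h_j&=\cos(2j\theta)-\cos((2j+2)\theta)=2\sin((2j+1)\theta)\sin\theta.
\end{align*}
These cylinders fill $\S_n$ and have the same modulus, so the vertical
direction is parabolic. Rotating both polygons by $2\theta$ is an
isometry of $\S_n$, which provides a second parabolic direction.

Now let $n\geq4$, and suppose that $\S_n$ has the finite blocking
property. By Lemma \ref{lem-heights}, the number
$$\frac{h_1}{h_0}=\frac{\sin3\theta}{\sin\theta}=1+2\cos\frac{2\pi}{n}$$
is rational. It is also the algebraic integer $1+v_1+v_1^{-1}$, and it
lies in $[1,3[$. So it equals $1$ or $2$, that is, $n=4$ or $n=6$.
\end{demo}

\section{Finite blocking property on Veech surfaces}\label{veech}

We first recover the criterion from which \cite{Mo} derives Theorem
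\ref{th-Veech}.

\begin{prop}\label{prop-two}
A translation surface with the finite blocking property and two
non-parallel parabolic directions is a covering of a torus, unbranched
outside one point.
\end{prop}

\begin{demo}
Take the directions to be horizontal and vertical. By Lemma
\ref{lem-heights}, the heights of the horizontal cylinders are integer
multiples of some $b>0$. The height of a point in its cylinder, taken
modulo $b$, therefore extends to a continuous map $\eta:\S\to\R/b\Z$
that vanishes on the boundaries of the cylinders. The vertical cylinders
give in the same way a map $\xi:\S\to\R/a\Z$. The map $(\xi,\eta)$ is a
local translation outside $\Sigma$ and sends $\Sigma$ to $(0,0)$. It is
thus a covering of the torus $\R/a\Z\times\R/b\Z$, unbranched outside
the origin.
\end{demo}

A translation surface is a {\em Veech surface} if the derivatives of its
orientation-preserving affine automorphisms form a lattice in
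$SL(2,\R)$. Veech proved that {\em on such a surface the direction of
every saddle connection is parabolic} (\cite{Ve}, see also \cite{MT}).

\begin{thm}\label{th-Veech}
Among Veech surfaces, those with the finite blocking property are
exactly the coverings of a torus that are unbranched outside one point.
\end{thm}

\begin{demo}
Such coverings have the property by Proposition \ref{prop-torus}.
Conversely, let $\S$ be a Veech surface with the property. If $\Sigma$
is empty, $\S$ is itself a torus. Otherwise $\S$ can be triangulated by
saddle connections. Two sides of a triangle give two non-parallel
parabolic directions, and Proposition \ref{prop-two} applies.
\end{demo}

\section*{Conclusion}

The proof tests the finite blocking property on finitely many explicit
pairs of nonsingular points, one for each pair of adjacent cylinders.
For regular polygons, one pair on $\S_n$ is enough.

The method needs twists defined on the whole surface. It therefore does
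not replace Monteil's local lemma in its applications to surfaces
without parabolic directions, and it does not give the general theorem
of \cite{LMW}. Can that theorem also be proved by discarding blocking
points, without the theory of orbit closures?

\end{document}
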